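\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\AC}{\mathcal{AC}}

\title{The optimal constant in the bounded geodesic image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bounded geodesic image theorem of Masur--Minsky holds with the constant $10$, for every surface of complexity at least two and every subsurface, and we construct a geodesic that attains this value. The bound is proved by surgery, with no appeal to hyperbolicity of the curve graph. For annuli in surfaces of genus at least three it improves to $8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures. We always assume that $\xi(S)=3g-3+p\geq 2$. Filling in the punctures gives a closed surface $\bar S$. A simple closed curve is \textit{inessential} if it bounds a disc with at most one puncture, and \textit{essential} otherwise. The vertices of the \textit{curve graph} $\mathcal C(S)$ are the isotopy classes of essential curves, and two are adjacent when they can be realized disjointly. Its path metric is written $d$. Two objects \textit{miss} each other if they can be made disjoint by an isotopy, and \textit{cut} each other if not. We use freely the bigon criterion for minimal position \cite{FM}.

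A \textit{subsurface} $Y\subset S$ is connected and proper, with essential boundary components. It may contain punctures, and it is not a pair of pants. If $Y$ is not an annulus, the vertices of $\AC(Y)$ are the essential non-peripheral curves of $Y$ and the essential arcs with ends on $\partial Y$, up to isotopy, and edges again record disjointness. (Admitting arcs that end at punctures can only shorten distances, and does not affect our example.) The \textit{projection} $\pi_Y(\gamma)$ is the set of components of $\gamma\cap Y$, once $\gamma$ is in minimal position with $\partial Y$.

If $Y$ is an annulus, the vertices of $\AC(Y)$ are the arcs spanning the compactified annular cover of $S$ associated with $Y$, up to isotopy fixing the ends. Edges record disjointness, and distinct vertices that cross $n$ times are at distance $n+1$ \cite[Section 2.4]{MM2}. Here $\pi_Y(\gamma)$ consists of the lifts of $\gamma$ that span the cover. In both cases $d_Y$ denotes the diameter in $\AC(Y)$ of the union of the projections of its arguments. These are the conventions of Webb \cite{Webb}. The next lemma follows directly from them.

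\begin{lem}\label{lip}
If $\gamma,\gamma'$ cut $Y$ and miss each other, then $d_Y(\gamma,\gamma')\leq1$. \hfill$\square$
\end{lem}

Masur and Minsky \cite[Theorem 3.1]{MM2} proved that a geodesic whose vertices all cut $Y$ has projection of diameter at most some $M=M(S)$. Webb \cite{Webb} showed that $M$ can be taken independent of $S$, and in his thesis \cite{WebbThesis} obtained $62$ for annuli and $50$ for other subsurfaces. For closed $S$, Jin \cite{Jin} lowered both numbers to $44$, and Katayama--Kuno \cite{KK} lowered the second to $32$. We determine the least universal constant.

\begin{thm}\label{main}
Let $Y$ be a subsurface of $S$, and let $\mathcal G$ be a geodesic of $\mathcal C(S)$ all of whose vertices cut $Y$. Then $d_Y(\mathcal G)\leq 10$. If $Y$ is an annulus and $g\geq3$, then $d_Y(\mathcal G)\leq 8$.
\end{thm}

\begin{thm}\label{sharp}
There are a compact subsurface $Y\subset S_{3,2}$ and a geodesic $\mathcal G$ of length $20$, all of whose vertices cut $Y$, with $d_Y(\mathcal G)=10$.
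\end{thm}

We do not claim that $10$ is attained on every surface, or that $8$ is attained by annuli.

The earlier universal bounds pass through a hyperbolicity constant, or through the distance between geodesics and surgery paths. We instead do surgery along an arbitrary path, and lose only an additive constant in its length (Proposition \ref{key}). The curves that we make are relatives of Leasure's cycles \cite{Leasure}, Webb's loops \cite{Webb}, the unicorn arcs of Hensel--Przytycki--Webb \cite{HPW} and the bicorns of Przytycki--Sisto \cite{PS}. The idea of simplifying a path by surgery along one fixed arc is used by Birman--Margalit--Menasco \cite{BMM}. The last section contains the example. It uses the familiar device of forcing a path through given curves by means of large projections; see for instance \cite{Sch}.

\section{Strands and surgery}

\subsection{Strands}

A \textit{strand} is either an essential simple closed curve or an embedded arc joining two distinct punctures. As a vertex of $\mathcal C(S)$, such an arc stands for the boundary of its regular neighbourhood. Disjoint strands are at distance at most $1$.

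\begin{lem}\label{near}
Two strands $u,v$ satisfy $d(u,v)\leq 2$ in each of these cases.
\begin{itemize}
\item[(a)] They meet at most once, and if they are crossing arcs then $g\geq1$.
\item[(b)] The union $u\cup v$ has a planar neighbourhood and $g\geq 1$.
\item[(c)] The map $H_1(u\cup v)\to H_1(\bar S)$ is not onto.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $d(u,v)\geq3$, and let $N\subset\bar S$ be a regular neighbourhood of $u\cup v$. Each component of $\bar S-N$ is a disc with at most one puncture. This excludes (b) and (c), and gives $\xi(S)\leq\xi(N\cap S)$. Two arcs that cross once fall under (b). In the other cases of (a) we have $\xi(N\cap S)\leq 1$.
\end{proof}

Let $s\subset S$ be a compact arc and $y$ a simple closed curve transverse to it. A \textit{return arc} of $y$ is a subarc that meets $s$ exactly in its endpoints, which may coincide. Its \textit{closing} is the simple closed curve obtained by adding a subarc of $s$. The return arc \textit{encloses} a puncture $q$ if its closing bounds a disc whose only puncture is $q$. A \textit{ray} is an arc from a puncture to $s$.

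\begin{lem}\label{returns}
Let $\mathcal K$ be a set of return arcs of $y$, none with essential closing, and let $z$ be an essential curve disjoint from $y$.
\begin{itemize}
\item[(a)] If two arcs of $\mathcal K$ enclose different punctures, then there is a strand made of a subarc of $s$ and two rays disjoint from $z$, one in each enclosed disc.
\item[(b)] Otherwise $s$ and the arcs of $\mathcal K$ lie in a disc with at most one puncture.
\end{itemize}
\end{lem}

\begin{proof}
Collapse $s$ to a point. The arcs become loops that bound discs, and any two of these discs are nested or have disjoint interiors. This gives (b). In (a) the two discs are not nested. The curve $z$ enters them only through $s$, so each puncture can be joined to $s$ within its disc and in the complement of $z$.
\end{proof}

\subsection{Surgery}

In this subsection curves are actual curves, not isotopy classes.

\begin{defn}
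A strand $u$ is \textit{between} curves $x$ and $y$ if some compact subarc $s\subset u\cap S$, possibly a point, is disjoint from $x$ and contains $y\cap u$.
\end{defn}

Since $s$ can be enlarged slightly, this condition is stable under small perturbations. We may therefore always assume transversality.

\begin{prop}\label{key}
Let $x_0,\dots,x_m$ be essential simple closed curves, each disjoint from the next, and let $u$ be a strand between $x_0$ and $x_m$. Then $d(x_0,u)\leq m+3$. If $g\geq 3$, then $d(x_0,u)\leq m+2$.
\end{prop}

\begin{proof}
If $m=0$ then $x_0$ is disjoint from $u$. Take a counterexample to the first bound with $m\geq1$ least, and subject to this with $\sum_j|x_j\cap u|$ least. Put $x=x_m$ and $x'=x_{m-1}$. Then $d(u,x)\geq4$, and there is no strand $v$ of any of the following kinds:
\begin{itemize}
\item[(I)] $v$ is disjoint from $x$, and $d(u,v)\leq 2$;
\item[(II)] $v$ is between $x_0$ and $x'$, and $d(u,v)\leq 1$;
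\item[(III)] $m\geq2$, $v$ is between $x_0$ and $x_{m-2}$, and $d(u,v)\leq 2$.
\end{itemize}
No $x_j$ forms a bigon with $u$. Indeed, a bigon that is innermost among those of all the $x_j$ is not entered by the neighbours of its curve, and removing it only deletes intersection points.

Shrink $s$ until its endpoints lie on $x$. Call the components of $u-x$ \textit{gaps}, and those of $\bar S-(u\cup x)$ \textit{regions}. Each region is a disc with at most one puncture. A gap is \textit{special} if it does not lie in $s$, and a region is \textit{special} if it is adjacent to a special gap. The special gaps are a single gap if $u$ is closed, and the two end gaps if $u$ is an arc. Either way there are at most two special regions. We speak of the upper and lower sides of $s$.

\smallskip
\textit{Step 1: at most two non-special regions are punctured, and $g\geq1$.}
A punctured non-special region contains a ray to $s$ that is disjoint from $x'$. Two such rays arriving on the same side of $s$ would combine with a subarc of $s$ to give a strand of kind (II). This proves the first claim. If $u$ is an arc then no special region is punctured, for an arc from that puncture to an end of $u$ would be of kind (I). So $p\leq4$ whether or not $u$ is closed, and hence $g\geq1$.

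\smallskip
\textit{Step 2: return arcs.}
Call a return arc of $x$ or $x'$ \textit{clean} if it is disjoint from $u-s$. All those of $x$ are clean. A clean arc with both ends on the same side of $s$ is a \textit{wave}.

A clean arc that is not a wave has essential closing. This is clear if $u$ is closed, as the closing crosses $u$ once. If $u$ is an arc, an inessential closing would surround one end of $u$. The two endpoints of the return arc are then distinct, since its curve is essential. Cutting the enclosed disc along $u$, we see that this curve has more ends inside the disc on one side of $u$ than on the other. This produces a bigon.

A wave with inessential closing cuts off a once-punctured disc whose interior is disjoint from $u$. By (II), every wave of $x$ is of this type. By the argument of Step 1, the upper waves of $x$ are nested about a single punctured bigon region, and so are the lower waves. Counting ends, $x$ has equally many of each.

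If $x'$ has a clean arc then $m\geq2$. Its closing can be perturbed to meet $u$ at most once, and so can the strand that Lemma \ref{returns}(a) makes from two clean arcs with $z=x_{m-2}$. So by (III), all clean arcs of $x'$ are waves enclosing one and the same puncture. We may assume that they are upper waves.

\smallskip
\textit{Step 3: gaps crossed by $x'$.}
If $x$ bounds a twice-punctured disc, call it $\Delta$; otherwise put $\Delta=\emptyset$. Gaps and regions outside $\Delta$ are \textit{outer}. We claim that $x'$ crosses every outer gap in $s$.

Let $\sigma\subset s$ be a gap disjoint from $x'$. Consider the two cycles of the theta graph $x\cup\sigma$ that contain $\sigma$. After a perturbation, each is disjoint from $x'$ and meets $u$ only in $s$, in fewer points than $x$ does. By minimality both are inessential. Neither bounds an unpunctured disc, or the other would be isotopic to $x$. So they bound once-punctured discs whose union is $\Delta$, and $\sigma\subset\Delta$.

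\smallskip
\textit{Step 4: there are at most two outer regions.}
We may suppose that some outer region $R$ is not special. By Step 3, each side of $R$ along $s$ carries an end of an arc of $x'\cap R$, and these arcs are clean. So $R$, like every outer non-special region, meets $s$ only from above. The sides of $R$ along $x$ are therefore upper waves.

It follows that $x$ has lower waves. The bigon inside them, and any rectangles between them, are non-special and meet $s$ from below, so they lie in $\Delta$. Regions on opposite sides of an arc of $x$ cannot both lie in $\Delta$. Hence there is just one lower wave, and so just one upper wave. Thus $R$ is the punctured bigon inside the upper wave, and it is the only outer non-special region.

We have found two punctured non-special regions. By Step 1, the remaining puncture of $\Delta$ lies in a special region or is an end of $u$. In both cases a special region lies in $\Delta$, so at most one special region is outer.

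\smallskip
\textit{Step 5: a strand of kind \textup{(I)}.}
The surface $X=\bar S-(x\cup\Delta)$ retracts onto the graph $H$ dual to the outer regions. As $g\geq 1$, this graph has a cycle. Every embedded cycle of $H$ is non-contractible in $X$, and so is an essential curve disjoint from $x$. A loop of $H$ would be of kind (I), by Lemma \ref{near}(a). So $H$ has two vertices joined by at least two edges.

If there are three edges, two of them cross $u$ in the same direction. They form a curve that crosses $u$ twice with opposite signs, and Lemma \ref{near}(b) shows that it is of kind (I). So there are exactly two edges, $X$ is an annulus, $g=1$ and $\Delta=\emptyset$. If $u$ is closed then both regions are punctured, since $p\geq 2$; let $v\subset X$ be an arc between the punctures that crosses $u$ once. If $u$ is an arc, let $v\subset X$ be an arc with the same ends that crosses $u$ at most once. In each case $u\cup v$ has a planar neighbourhood, so $v$ is of kind (I). This contradiction proves the first bound.

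\smallskip
Now let $g\geq3$. We induct on $m$, and may assume $d(u,x)\geq3$. The regions are then discs, so the components of $\bar S-(s\cup x)$ are discs and at most one annulus. If $x'$ is disjoint from $s$, put $v=x'$. Otherwise apply Lemma \ref{returns} to all the return arcs of $x'$. Either a closing or part (a) supplies a strand $v$ between $x_0$ and $x_{m-2}$. In all cases $d(x_0,v)\leq m$.

If $v$ contains rays, choose them again in the same discs so that they are disjoint from $x$. This does not alter the isotopy class of $v$. Now $u-s$ and $v-s$ lie in $\bar S-(s\cup x)$, and have at most four ends on $s$ in total. Hence the image of $H_1(u\cup v)$ in $H_1(\bar S)$ has rank at most $3+1<2g$. Lemma \ref{near}(c) gives $d(u,v)\leq2$.
\end{proof}

\section{The proof}

In the next two lemmas, $\gamma_0,\dots,\gamma_k$ is a path in $\mathcal C(S)$ whose vertices cut $Y$, and $\alpha$ is any component of $\partial Y$.

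\begin{lem}\label{annulus}
If $Y$ is an annulus and $d_Y(\gamma_0,\gamma_k)\geq3$, then $d(\gamma_0,\alpha)\leq k+2$. If also $g\geq3$, then $d(\gamma_0,\alpha)\leq k+1$.
\end{lem}

\begin{proof}
Note that $k\geq3$. Realize all curves as hyperbolic geodesics. In the annular cover, some lifts $a$ of $\gamma_0$ and $b$ of $\gamma_k$ cross at least twice. Two crossings that are consecutive along $a$ bound subarcs $a'\subset a$ and $b'\subset b$, and $a'\cup b'$ is a core of the cover. Let $Z$ and $\tilde\alpha$ be the preimages in $\mathbb H^2$ of this core and of the geodesic core. Parametrize both by $\mathbb R$, so that the deck generator adds $1$.

Let $\lambda$ be a lift of some $\gamma_i$, $0<i<k$, that crosses $\tilde\alpha$, and orient it from a fixed side of $\tilde\alpha$ to the other. Let $t(\lambda)$ be the point where it crosses $\tilde\alpha$, and $\theta(\lambda)$ the first point where it meets $Z$. Two disjoint lifts are ordered in the same way by $t$ and by $\theta$, namely by their initial points at infinity.

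Take a collar $(\mathbb R/\mathbb Z)\times[-1,1]$ of $\alpha$, and straighten each $\gamma_i$ to be vertical there. Replace the segment belonging to $\lambda$ by
\[\{(|h|\,t(\lambda)+(1-|h|)\,\theta(\lambda),\,h): -1\leq h\leq1\}.\]
This changes each curve by an isotopy, and keeps consecutive curves disjoint. Let $s\subset\alpha$ be the arc with the same parameters as $a'$. The lifts of $\gamma_1$ were disjoint from $a$, and those of $\gamma_{k-1}$ from $b$. So now $\gamma_1$ is disjoint from $s$, and $\gamma_{k-1}\cap\alpha\subset s$. Apply Proposition \ref{key} to $\gamma_1,\dots,\gamma_{k-1}$ and $u=\alpha$.
\end{proof}

\begin{lem}\label{four}
For any subsurface $Y$, if $d_Y(\gamma_0,\gamma_k)\geq4$ then $d(\gamma_0,\alpha)\leq k+1$.
\end{lem}

\begin{proof}
If $Y$ is an annulus, apply Lemma \ref{annulus} to $\gamma_0,\dots,\gamma_{k-1}$. Otherwise put the curves in minimal position with $\partial Y$, with consecutive curves disjoint. Choose $a\in\pi_Y(\gamma_0)$ and $b\in\pi_Y(\gamma_k)$ at distance at least $4$. We have $k\geq4$. Put $y=\gamma_{k-2}$ and $z=\gamma_{k-1}$.

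We may assume that $a$ is an arc and that $d(y,\alpha)\geq4$, for otherwise the conclusion is immediate. So $z$ crosses $\partial Y$, and $y$ cuts $Y$ into discs with at most one puncture. Put $\Gamma=a\cup(y\cap Y)$. We claim that every essential arc of $Y$ meets $\Gamma$.

Suppose that $\delta$ does not, and let $P$ be the component of $Y-y$ containing it. Every arc $\zeta$ of $z\cap Y$ meets $\delta$, because $a,\delta,\zeta,b$ cannot be a path. So $z\cap Y\subset P$. Call the components of $P\cap\partial Y$ \textit{sides}. An arc in $P$ is essential in $Y$ if it joins distinct sides or goes around a puncture.

If $P$ is punctured, or if some arc of $z-Y$ joins distinct sides, close up an arc of $z-Y$ with an essential arc in $P$. If neither holds, there are two arcs of $z-Y$ based on different sides; join them by two parallel arcs in $P$. In each case we get a simple closed curve $v$ disjoint from $y$. It has no bigon with $\partial Y$, so it is essential, and $\pi_Y(v)$ is a single arc. Some curve of $Y$ misses this arc. Hence $d(v,\alpha)\leq2$ and $d(y,\alpha)\leq3$, a contradiction. The claim follows.

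By the claim, $\Gamma$ is connected, and each component of $Y-\Gamma$ that meets $\partial Y$ is an unpunctured disc meeting it in one arc. So $\alpha$ is homotopic into $\Gamma$. Now $\Gamma$ retracts onto the union of $a$ and those return arcs of $y$ to $a$ that lie in $Y$. This union therefore lies in no disc with at most one puncture. By Lemma \ref{returns}, there is a strand $u\subset Y$ made of a subarc of $a$ together with either a return arc of $y$ or two rays disjoint from $\gamma_{k-3}$. This strand is between $\gamma_1$ and $\gamma_{k-3}$. Proposition \ref{key} gives $d(\gamma_1,u)\leq k-1$, and $u$ misses $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=3$ if $Y$ is an annulus and $g\geq3$, and $r=4$ otherwise. Suppose that $\gamma_0,\dots,\gamma_n$ is a segment of $\mathcal G$, and that $a\in\pi_Y(\gamma_0)$ and $b\in\pi_Y(\gamma_n)$ are more than $2r+2$ apart.

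Let $i$ be least such that some element of $\pi_Y(\gamma_i)$ is at distance at least $r$ from $a$. Let $j$ be greatest such that some element of $\pi_Y(\gamma_j)$ is at distance at least $r$ from $b$. By Lemma \ref{lip}, the projections of $\gamma_0,\dots,\gamma_i$ lie within $r$ of $a$, and those of $\gamma_j,\dots,\gamma_n$ lie within $r$ of $b$. Using Lemma \ref{lip} again, $j-i\geq3$. But Lemmas \ref{annulus} and \ref{four} give
\[n\leq d(\gamma_0,\alpha)+d(\alpha,\gamma_n)\leq(i+1)+(n-j+1)<n.\qedhere\]
\end{proof}

\section{Sharpness}

Let $W$ be a subsurface with $\xi(W)\geq1$. Pseudo-Anosov maps of $W$ have unbounded orbits in $\AC(W)$ \cite[Proposition 4.6]{MM1}. Say that two objects cutting $W$ are \textit{far apart in $W$} if their projections are more than $100$ apart. By Lemma \ref{lip}, any path of length at most $20$ between them contains a vertex that misses $W$, and this remains so if the projections are moved by a few units. The same holds for paths in $\AC(Y)$ when $W\subset Y$. We refer to this as \textit{forcing}.

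\subsection{The surface}

Take a rectangle, with horizontal midline $a$ running from $L$ on the left to $R$ on the right. Along $a$ mark points
\[t_0,\ 1,\ t_1,\ 2,\ t_2,\ 3,\ t_3,\ 4,\ t_4,\ 5,\ t_5,\ 6,\ t_6\]
in this order. Draw the vertical segment through each, and denote its upper and lower ends by superscripts $+$ and $-$. Form an orientable surface $Y$ by attaching bands $B_1,\dots,B_6$ that join, respectively,
\[t_1^-t_6^+,\quad t_6^-t_0^+,\quad t_0^-t_3^+,\quad t_3^-t_5^-,\quad t_5^+t_4^-,\quad t_4^+t_2^-.\]
The cores of the bands and the verticals through the $t_i$ form one arc $b$, from $t_1^+$ to $t_2^+$. Walking along $\partial Y$, we pass the entries of this array in clockwise order:
\[
\begin{array}{ccccccccccccccc}
&t_2^+&3^+&B_3&L&B_2&6^-&B_4&3^-&B_6&5^+&B_5&4^-&B_4&\\
2^+&&&&&&&&&&&&&&5^-\\
&t_1^+&1^+&B_2&R&B_1&2^-&B_6&4^+&B_3&1^-&B_1&6^+&B_5&
\end{array}
\]
So $\alpha=\partial Y$ is connected and $Y$ has genus $3$. The complement of $a\cup b$ consists of four discs. Each has one side on $\alpha$, and none is a triangle. Hence $a$ and $b$ are in minimal position and $d_Y(a,b)\geq3$. The arc $b$ is non-separating, since $a$ crosses it seven times and has both ends in one component of $\alpha-b$.

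Cap off $Y$ by a disc with punctures $q,q'$ to obtain $S=S_{3,2}$. In the cap, draw thirteen parallel chords separating $q$ from $q'$, one joining the two entries of each column. Also draw arcs from $q$ to $2^+$ and from $q'$ to $5^-$. From the array we read off four strands:
\begin{itemize}
\item the arcs $a$ and $b$ close up to curves $\bar a$ and $\bar b$;
\item the co-cores of the six bands join up to a single curve $w$;
\item the verticals through $1,\dots,6$ join up to a single arc $x_6$ from $q$ to $q'$.
\end{itemize}
The strand $x_6$ is disjoint from $\bar b$. Each of $w$ and $x_6$ cuts $Y$ into a disc, so
\begin{equation}\label{fill}
d(\alpha,w)\geq3\quad\text{and}\quad d(\alpha,x_6)\geq3.
\end{equation}
The complement of $\bar a\cup x_6$ consists of a small disc at $q$ and an annulus $V_6$ with core $w$. Let $s\subset a$ run from just left of the point $1$ to just right of the point $6$, and let $\ell$ be the rest of $\bar a$.

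\subsection{A sequence of strands}

We draw strands $x_5,\dots,x_1$ in turn, each disjoint from the one before. The strand $x_j$ crosses $\bar a$ in $j$ points of $s$, which we number $1,\dots,j$ from the left. Its \textit{gap} $i$ is the part of $\bar a$ between points $i$ and $i+1$, and its gap $*$ is the one containing $\ell$. Point $i$ of $x_{j-1}$ lies in gap $i$ of $x_j$.

Let $V_j$ be the complement of $\bar a\cup x_j$, omitting the disc at $q$ when $j=5,6$. The table lists the arcs of $x_j-\bar a$. It also lists the sides of gaps met along each boundary component of $V_j$; these are determined by the arcs.
\[
\begin{array}{c|l|l}
j&\text{arcs of }x_j&\text{boundary of }V_j\\ \hline
6&q2^+,\,2^-6^-,\,6^+4^-,\,4^+3^-,\,3^+1^+,\,1^-5^+,\,5^-q'&(3^-4^+{*}^-1^-5^+)\,(4^-{*}^+3^+2^-5^-)\\
5&1^-3^+,\,3^-5^-,\,5^+4^-,\,4^+2^-,\,2^+1^+&(2^+{*}^-2^-4^+3^-4^-{*}^+)\,(3^+1^-)\\
4&q1^+,\,1^-3^-,\,3^+4^+,\,4^-2^-,\,2^+q'&(1^+2^+{*}^+)\,(3^+)\,(1^-2^-3^-{*}^-)\\
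3&1^+2^-,\,2^+3^-,\,3^+1^-&(1^+2^-)\,(2^+{*}^-)\,(1^-{*}^+)\\
2&1^+2^+,\,2^-1^-&(1^+)\,(1^-)\,({*}^+)\,({*}^-)\\
1&1^+1^-&({*}^+{*}^-)
\end{array}
\]
We check that each row can be drawn and that $V_j$ is connected. For connectedness it suffices to name arcs of $x_{j+1}$ that link the boundary components of $V_j$. Here point $i$ of $x_{j+1}$ lies in gap $i-1$ of $x_j$, except that the first and last lie in gap $*$. The type of $V_j$ then follows from its Euler characteristic.
\begin{itemize}
\item For $x_5$, draw $2^+1^+$ around $q$ in the small disc, and the other four arcs in parallel across $V_6$. The arc $4^+3^-$ of $x_6$ links the boundary of $V_5$. So $V_5$ is an annulus containing $q'$.
\item For $x_4$, draw $q1^+$ in the disc at $q$, and $1^-3^-$, $3^+4^+$ across $V_5$. Let $4^-2^-$ cut off a disc that contains $q'$ and is adjacent to ${*}^+,2^+,{*}^-$. Draw $2^+q'$ in that disc. The arcs $1^-3^+$, $4^+2^-$ of $x_5$ link the boundary of $V_4$, a pair of pants.
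\item For $x_3$, draw two parallel arcs from the first boundary component of $V_4$ to the third, and one from the second to the third. The arcs $1^-3^-$, $3^+4^+$ of $x_4$ link the boundary of $V_3$.
\item For $x_2$ and $x_1$, use any disjoint arcs with the listed ends. The three arcs of $x_3$ link the boundary of $V_2$.
\end{itemize}

Let $F_j$ be a regular neighbourhood of $s\cup x_j$, with the disc at $q$ added when $j=5,6$. Let $W_j$ be the complementary subsurface. Cutting $W_j$ along $\ell$ gives $V_j$. So $W_j$ is connected and $\ell$ is a non-separating arc in it. Also $\xi(W_j)\geq1$, because $W_6$ is a one-holed torus and the others have Euler characteristic at most $-2$. The return arcs of $x_{j-1}$ drawn in $V_j$ are essential in $W_j$: the arc $4^-2^-$ of $x_4$ separates $q'$ from a boundary component, and the rest join distinct boundary components of $V_j$.

Finally choose a non-separating curve $x_0\subset V_1$, and let $W_0$ be its complement.

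\begin{lem}\label{rigid}
Let $1\leq j\leq 6$. Every curve that misses $W_{j-1}$ cuts $W_j$, with projection disjoint from $\ell$. The only curve that misses both $W_j$ and $x_{j-1}$ is $x_j$.
\end{lem}

\begin{proof}
This is clear for $j=1$. For $j\geq2$, pull a curve $v\subset F_{j-1}$ tight along $s\cup x_{j-1}$. It must enter $W_j$, since otherwise it lies in a disc with at most one puncture. Its arcs in $W_j$ are parallel to return arcs of $x_{j-1}$ or go around the ray to $q'$. So they are essential and disjoint from $\ell$.

An arc of $v\cap F_j$ either encircles $q$ or joins two different sides of gaps of $x_j$. In the second case it has on either side an end of an arc of $x_j$ other than the arc enclosing $q$. In both cases it is essential in $F_j$. So $v$ is in minimal position with $\partial W_j$, which proves the first claim.

In particular this applies to $x_{j-1}$. A curve that misses $W_j$ and $x_{j-1}$ thus lies in $F_j-x_{j-1}$. Since $x_{j-1}$ cuts every numbered gap, this is a regular neighbourhood of $x_j$.
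\end{proof}

\subsection{Twisting}

We shall create large projections in each $W_j$, and must do so without losing the arc $a$. Let $\ell$ be a non-separating arc in a subsurface $W$ with $\xi(W)\geq1$, and let $V$ be $W$ cut along $\ell$. The \textit{spiral} from an endpoint of $\ell$ is the infinite path that sets off parallel to $\ell$, with $\ell$ on its left, and follows $\partial V$ for ever.

\begin{lem}\label{steer}
For any $K$ there are homeomorphisms $\psi_n$ supported in $W$, with $d_W(\ell,\psi_n\ell)\geq K$, that have the following property. Fix a lift to $\mathbb H^2$ of either endpoint of $\ell$, and lift $\psi_n\ell$ and the spiral from there. Then the lift of $\partial W$ on which $\psi_n\ell$ ends converges, as $n\to\infty$, to the ideal endpoint of the spiral.
\end{lem}

\begin{proof}
Let $\Pi$ be a regular neighbourhood of $\ell$ and the components of $\partial W$ that it meets. It is a pair of pants; let $\beta$ be its frontier in $W$. We seek a non-separating arc $\ell'$ with the endpoints of $\ell$, in minimal position with $\beta$, and with $d_W(\ell,\ell')\geq K$. We also want $\ell'$ to leave each endpoint on the right of $\ell$, and to reach $\beta$ before crossing $\ell$.

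Given $\ell'$, take $\psi$ supported in $W$ with $\psi\ell=\ell'$. Put $\psi_n=T^n\psi$, where $T$ is the multitwist about $\beta$ in the direction of the spirals. Since $T$ fixes $\ell$, the distance is unchanged. From each end, $\psi_n\ell$ follows the spiral for about $n$ turns and then crosses $\beta$ essentially. This gives the convergence.

If $\ell$ joins distinct components of $\partial W$, take any sufficiently distant arc with the same endpoints and adjust it by boundary twists. Otherwise $\beta$ has two components $\beta^\pm$. We first find arbitrarily distant curves $\eta$ that always cross $\Pi$ from $\beta^+$ to $\beta^-$. If $W$ is a one-holed torus, any distant curve will do. If not, fill $W-\Pi$ by disjoint arcs from $\beta^-$ to $\beta^+$, join them up by parallel arcs across $\Pi$, and discard repeated components. The resulting multicurve $\eta_0$ fills $W$ together with $\beta$. By Penner's theorem \cite{Pen}, the map $T_\beta T_{\eta_0}^{-1}$ is pseudo-Anosov, and it maps the set of curves carried by a smoothing of $\beta\cup\eta_0$ into itself. This track is orientable, so the forward images of a component of $\eta_0$ serve as $\eta$.

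Cut $\eta$ at its crossing with $\ell$ nearest to one endpoint of $\ell$. Drag the loose end on the right of $\ell$ back to that endpoint. Drag the other loose end back along the left of $\ell$, and then along $\partial W$ to the other endpoint. The resulting arc misses $\eta$, and is the required $\ell'$.
\end{proof}

Fix a lift of $\bar a$ to $\mathbb H^2$, and a lift $\tilde s$ of $s$ inside it. Walk away from $\tilde s$ along this line in both directions. For $1\leq j\leq6$, the second lift of $\partial W_j$ that we meet in each direction is a \textit{$j$-wall}. The first lift of $\alpha$ in each direction is a \textit{$7$-wall}. A curve is \textit{$j$-good} if it has a lift with one ideal endpoint beyond each $j$-wall. The curve $\bar a$ is $1$-good, and every $7$-good curve has $a$ in its projection to $Y$.

\begin{lem}\label{good}
For $1\leq j\leq6$ there are homeomorphisms $\phi_j$ supported in $W_j$, with $d_{W_j}(\ell,\phi_j\ell)$ arbitrarily large, that take $j$-good curves to $(j+1)$-good curves.
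\end{lem}

\begin{proof}
Take $\phi_j=\psi_n$ from Lemma \ref{steer}, with $n$ large, and lift it so as to fix $\tilde s$. It moves the $j$-walls close to the ideal endpoints of the spirals from the two ends of $\tilde s$. It suffices to show that these points lie strictly beyond the $(j+1)$-walls. For $j=6$ the spirals continue $a$ along $w$. They have no bigon with $\alpha$, so this holds.

For $j\leq5$, each spiral crosses a $(j+1)$-wall at the end of its first pass along $\ell$. It alternates between essential arcs of $W_{j+1}$ and arcs of $F_{j+1}$ that cross a single band or ray of $x_{j+1}$, which are also essential. There is one exception. When $j=5$ or $4$, a spiral may pass over $q$ just before entering the side ${*}^+$, and this passage can be pushed into $W_{j+1}$. Since the spirals keep $\ell$ on their left, it is never the passage that follows the first pass along $\ell$. Pushing it in joins $\ell$ to the arc $1^-3^+$ if $j=5$, and to the loop around $q'$ if $j=4$. The first joined arc crosses $w$ once. The second connects distinct components of $\partial W_5$. So both are essential in $W_{j+1}$. After this adjustment, the lifted spirals cross infinitely many lifts of $\partial W_{j+1}$ and never cross one twice.
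\end{proof}

\subsection{The geodesic}

\begin{proof}[Proof of Theorem \ref{sharp}]
We choose $\phi_6,\dots,\phi_1$ in turn from Lemma \ref{good}. Put $\Phi_j=\phi_6\cdots\phi_{j+1}$, with $\Phi_6$ the identity, and $\alpha_j=\Phi_j^{-1}\alpha$. We arrange that
\begin{equation}\label{ind}
d(\alpha_j,x_j)\geq9-j,\qquad d(\alpha_j,v)\geq8-j\ \text{ for every $v$ missing $W_j$}.
\end{equation}
For $j=6$ this follows from \eqref{fill}, as $w\subset W_6$. Suppose that it holds for some $j\geq1$. Then $\alpha_j$ cuts $W_j$, and we choose $\phi_j$ so that $\alpha_{j-1}$ and $\ell$ are far apart in $W_j$. Since $\phi_j$ fixes the curves that miss $W_j$, the bounds \eqref{ind} also hold with $\alpha_{j-1}$ in place of $\alpha_j$.

Let $v$ miss $W_{j-1}$. By Lemma \ref{rigid} and forcing, a path of length at most $20$ from $\alpha_{j-1}$ to $v$ contains a vertex $v'\neq v$ that misses $W_j$. If $v=x_{j-1}$, then either $v'=x_j$ or $d(v',v)\geq2$. This proves \eqref{ind} for $j-1$.

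Thus $d(\alpha_0,x_0)\geq9$. Take a curve of $W_0$ very distant from $\bar a$ in $\AC(W_0)$, and twist it many times about $\bar a$. Twisting preserves this distance, and makes some lift approach the chosen lift of $\bar a$. So we obtain a $1$-good curve $\gamma\subset W_0$ that is far from $\alpha_0$ in $W_0$. Forcing gives $d(\alpha_0,\gamma)\geq10$. Put
\[\gamma_0=\Phi_0\gamma,\qquad\gamma_{j+1}=\Phi_jx_j\quad(0\leq j\leq6),\qquad\gamma_8=\bar b.\]
This is a path, because $\phi_j$ fixes $x_j$. It satisfies $d(\gamma_0,\alpha)\geq10$. Also $\gamma_0$ is $7$-good, so $a\in\pi_Y(\gamma_0)$.

Let $Z_b\subset Y$ be the complement of a neighbourhood of $b\cup\alpha$, with boundary curves $b_1,b_2$. Choose an arc $c\subset Y-b$ that joins the two components of $\alpha-b$, crosses each $b_i$ once, and is far from $a$ and from $\gamma_0$ in $Z_b$. Extend $c$ through the cap to a strand $\gamma_9$ from $q$ to $q'$ that is disjoint from $\bar b$. Define $Z_c$ and $c_1,c_2$ in the same way as for $b$.

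Curves that miss $Z_b$ are within $2$ of $\alpha$, so they are at distance at least $8$ from $\gamma_0$. A curve that misses $Z_c$ is $\alpha$, $c_1$ or $c_2$, or has projection $\{c\}$ to $Y$. Forcing in $Z_b$ therefore shows that every curve missing $Z_c$ is at distance at least $9$ from $\gamma_0$.

The vertices of $\AC(Y)$ that miss $Z_b$ are $b,b_1,b_2$. Their distances from $a$ are at least $3,2,2$. The vertices that miss $Z_c$ are $c,c_1,c_2$, and each of these cuts both $b_1$ and $b_2$. By forcing, they are at distance at least $4$ from $a$.

Choose a non-separating curve $\gamma_{10}\subset Z_c$ that is far from $a$ and from $\gamma_0$ in $Z_c$. Forcing gives
\[d(\gamma_0,\gamma_{10})\geq10\quad\text{and}\quad d_Y(a,\gamma_{10})\geq5.\]
Let $Z$ be $Y$ cut along $\gamma_{10}$. Take $\phi$ supported in $Z$ such that $\gamma_0,\phi\gamma_0$ are far apart in $Z$, and so are $a,\phi a$. The only curves of $S$ that miss $Z$ are $\alpha$ and $\gamma_{10}$, so $d(\gamma_0,\phi\gamma_0)\geq20$. The only vertex of $\AC(Y)$ that misses $Z$ is $\gamma_{10}$, so $d_Y(a,\phi a)\geq10$. Hence
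\[\mathcal G=(\gamma_0,\dots,\gamma_9,\gamma_{10},\phi\gamma_9,\dots,\phi\gamma_0)\]
is a geodesic. All of its vertices cut $Y$: those with index at most $8$ are at distance at least $2$ from $\alpha$, and the others cut $Y$ by construction. We have $d_Y(\mathcal G)\geq10$, and Theorem \ref{main} gives equality.
\end{proof}

\end{document}
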